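# The heterotic and CHL bordism groups through dimension 14

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bordism groups of the tangential structures of the $(E_8\times E_8)\rtimes\mathbb Z/2$ heterotic string and of the CHL string in all dimensions up to 14. In the heterotic case this settles every ambiguity in Debray's computation and adds three dimensions. In particular, the 11-dimensional group is $\mathbb Z/64$, generated by an $\mathbb{RP}^7$-bundle over $S^4$. In the CHL case we correct five of the previously stated groups and add three dimensions.

## 1. Introduction

Let $\lambda=p_1/2\in H^4(B\mathrm{Spin};\mathbb Z)$, and let $c$ generate $H^4(BE_8;\mathbb Z)$. Following Debray [D], we consider two structures on a spin manifold.

* A *heterotic structure* is a principal $(E_8\times E_8)\rtimes\mathbb Z/2$-bundle with a trivialization of $\lambda-(c_1+c_2)$. Here $c_1+c_2$ is the transfer of $c_1$ from $B(E_8\times E_8)$, so it vanishes on $B\mathbb Z/2$.
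* A *CHL structure* is a principal $E_8$-bundle with a trivialization of $\lambda-2c$.

Write $\Omega^{\rm het}_*$ and $\Omega^{\rm CHL}_*$ for their bordism groups.

### Previous results

Debray [D] computed $\Omega_n^{\rm het}$ for $n\le7$. For $n=8,9,10$ he obtained two possible answers, depending on an undetermined Adams differential. He showed that $\Omega_{11}^{\rm het}$ is one of
$$\mathbb Z/8\oplus\mathbb Z/8,\qquad \mathbb Z/16\oplus\mathbb Z/4,\qquad \mathbb Z/32\oplus\mathbb Z/2,\qquad \mathbb Z/64 .$$

Debray and Yu [DY] gave another proof that there is no 3-torsion in this range. Basile, Debray, Delgado and Montero [BDDM] showed that the analogous 11-dimensional group for $\mathrm{Spin}(16)^2\rtimes\mathbb Z/2$ also has order 64. They showed that the physical anomalies vanish (see also [TY]), without determining the groups. To my knowledge the ambiguities have remained open.

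For the CHL structure, [D] states that the groups in dimensions $3,8,9,10,11$ are $\mathbb Z/8$, $\mathbb Z^2\oplus\mathbb Z/2$, $(\mathbb Z/2)^3$, $(\mathbb Z/2)^2$ and $\mathbb Z/8$.

### Results

Let $H\to S^4$ be the quaternionic Hopf line bundle. Let $W$ be the bundle of real lines in $H\oplus H$, an $\mathbb{RP}^7$-bundle over $S^4$.

**Theorem.** *The bordism groups in dimensions at most 14 are as follows.*

| $n$ | $\Omega_n^{\rm het}$ | $\Omega_n^{\rm CHL}$ |
|---|---|---|
| 0 | $\mathbb Z$ | $\mathbb Z$ |
| 1 | $(\mathbb Z/2)^2$ | $\mathbb Z/2$ |
| 2 | $(\mathbb Z/2)^2$ | $\mathbb Z/2$ |
| 3 | $\mathbb Z/8$ | $\mathbb Z/2$ |
| 4 | $\mathbb Z\oplus\mathbb Z/2$ | $\mathbb Z$ |
| 5 | $0$ | $0$ |
| 6 | $\mathbb Z/2$ | $\mathbb Z/2$ |
| 7 | $\mathbb Z/16$ | $0$ |
| 8 | $\mathbb Z^3\oplus\mathbb Z/2$ | $\mathbb Z^2$ |
| 9 | $(\mathbb Z/2)^4$ | $\mathbb Z/2$ |
| 10 | $(\mathbb Z/2)^4$ | $\mathbb Z/2$ |
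| 11 | $\mathbb Z/64$ | $0$ |
| 12 | $\mathbb Z^4$ | $\mathbb Z^3$ |
| 13 | $0$ | $0$ |
| 14 | $\mathbb Z/2$ | $0$ |

*The group $\Omega_{11}^{\rm het}$ is generated by $W$, with the structure defined in §3. The forgetful map $\Omega_{11}^{\rm het}\to\Omega_{11}^{\rm Spin}(B\mathbb Z/2)$ is injective.*

The new parts are these.

1. The heterotic groups in dimensions 8–11 are determined, with a generator in dimension 11. In particular, the differential left open in [D] is nonzero.
2. Both computations are extended to dimensions 12–14.
3. The CHL groups in dimensions 3, 8, 9, 10 and 11 are corrected.
4. The group of order 64 in [BDDM] is also shown to be cyclic (Corollary 3.2).

The CHL argument in [D] assumes that the string bordism of a point splits off, and this fails. Take an $E_8$-bundle with $c=1$ on $S^4$ and remove a disc on which it is trivialized. What remains is a CHL null-bordism of the class $\pm2\nu\in\Omega_3^{\rm String}=\mathbb Z/24$.

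Our method is to compare each theory with both spin bordism and string bordism. We use Debray's splitting of $M\mathrm{Spin}$ from the heterotic Thom spectrum. We also use Witten's observation [W] that, without the swap, heterotic bordism is the spin bordism of $K(\mathbb Z,4)$. Spin manifolds with string boundary, which underlie §§4–5, were used in a related way in [BN]. The fixed-point method of §3 goes back to Atiyah and Bott [AB].

## 2. Notation and quoted results

Put $R=M\mathrm{String}$, $K=K(\mathbb Z,4)$, $\Gamma=\mathbb Z/2$ and $P=B\Gamma=\mathbb{RP}^\infty$. Let $\iota\in H^4(K;\mathbb Z)$ and $x\in H^1(P;\mathbb F_2)$ be the generators. A tilde denotes reduced homology or cohomology.

The map $BE_8\to K$ is an isomorphism on homotopy groups below degree 16 [BS]. We therefore replace $BE_8$ by $K$, which does not change bordism in dimensions at most 14.

Given a space $X$ and $\mu\in H^4(X;\mathbb Z)$, let $\mathcal B(X,\mu)$ be the homotopy fibre of
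$$\lambda-\mu\colon B\mathrm{Spin}\times X\to K .$$
It fibres over $X$ with fibre $B\mathrm{String}$. Its bordism spectrum $M(X,\mu)$ is an $R$-module Thom spectrum, with one $R$-cell for each cell of $X$ [D, §2.1; DY]. Set
$$L(\ell)=M(K,\ell\iota),\qquad B=(K\times K)_{h\Gamma},\qquad T=M(B,\mathrm{tr}\,\iota_1).$$
Then $L(0)=R\wedge K_+$ and $L(1)=M\mathrm{Spin}$. In our range, $\Omega_*^{\rm CHL}=\pi_*L(2)$ and $\Omega_*^{\rm het}=\pi_*T$. These groups are finitely generated, so we may work one prime at a time.

We use the following published results.

**(F1) Spin bordism** [ABP]. For $n=0,\dots,14$, the groups $\Omega_n^{\rm Spin}$ are
$$\mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2,\ 0,\ \mathbb Z,\ 0,\ 0,\ 0,\ \mathbb Z^2,\ (\mathbb Z/2)^2,\ (\mathbb Z/2)^3,\ 0,\ \mathbb Z^3,\ 0,\ 0 .$$
The map $M\mathrm{Spin}\to ko$ is 8-connected. There is a closed spin 10-manifold $X_{10}$ with $w_4w_6\ne0$.

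**(F2) String bordism** [G, BR, H]. At the prime 2, the nonzero groups $\pi_nR$ with $n\le14$ are:

| $n$ | 0 | 1 | 2 | 3 | 6 | 8 | 9 | 10 | 12 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\pi_nR$ | $\mathbb Z$ | $\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/8$ | $\mathbb Z/2$ | $\mathbb Z\oplus\mathbb Z/2$ | $(\mathbb Z/2)^2$ | $\mathbb Z/2$ | $\mathbb Z$ | $\mathbb Z/2$ |

In this range $\pi_nR\to\pi_nko$ is onto for $n\neq4$. Its kernel is generated by the framed classes $\nu$, $\nu^2$, $\varepsilon$, $\eta\varepsilon=\nu^3$ and $\kappa$, in degrees $3,6,8,9,14$. In the sphere spectrum, $\varepsilon$ lies in both Toda brackets $\langle\eta,2,\nu^2\rangle$ and $\langle2\nu,\nu,\eta\rangle$ [To, BR]. Their indeterminacy is $\{0,\eta\sigma\}$, which vanishes in $R$.

**(F3) Bordism of $K$.** By Stong [S], the groups $\widetilde\Omega_n^{\rm Spin}(K)=\widetilde{ko}_n(K)$ for $n\le11$ are $\mathbb Z,\mathbb Z^2,\mathbb Z/2,(\mathbb Z/2)^2$ for $n=4,8,9,10$, and zero otherwise. By Hill [H, Theorem 1.1], $\widetilde R_n(K)=\mathbb Z^2,0,0$ for $n=12,13,14$.

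**(F4) Spin bordism of $P$.** For $n\le8$, the groups $\widetilde\Omega_n^{\rm Spin}(P)=\widetilde{ko}_n(P)$ are $\mathbb Z/2,\mathbb Z/2,\mathbb Z/8,\mathbb Z/16$ for $n=1,2,3,7$, and zero otherwise. They are generated by the framed manifolds $\mathbb{RP}^1$, $\mathbb{RP}^1\times S^1$, $\mathbb{RP}^3$ and $\mathbb{RP}^7$. Also $\widetilde{ko}_n(P)=0$ for $n=12,13,14$, and the Adams spectral sequence for $ko\wedge P$ collapses. These facts are classical.

**(F5) String bordism of $P$.** The Ext calculation of Davis and Mahowald, reproduced in [D, §2.2], gives
$$\widetilde R_8(P)=(\mathbb Z/2)^2,\quad \widetilde R_9(P)=(\mathbb Z/2)^3,\quad \widetilde R_{10}(P)=\mathbb Z/2,\quad \widetilde R_{11}(P)=\mathbb Z/8 .$$
It also shows that multiplication by $\eta$ is injective on $\widetilde R_8(P)$.

**(F6) Cohomology of $K$** (Serre; see [H, §2]). Put $a=\iota\bmod2$, $b=Sq^2a$, $g=Sq^3a$, $j=Sq^4b$ and $k=Sq^5b$. Through degree 11, $\widetilde H^*(K;\mathbb F_2)$ has basis
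$$a,\ b,\ g,\ a^2,\ j,\ ab,\ k,\ ag ,$$
and $b^2\ne0$ in degree 12. We have $Sq^1b=g$, $Sq^1j=k$ and $Sq^1(ab)=ag$. Thus for $p\le 11$ the groups $H_p(K;\mathbb Z_{(2)})$ are $\mathbb Z_{(2)}$ for $p=0,4,8$, $\mathbb Z/2$ for $p=6$, $(\mathbb Z/2)^2$ for $p=10$, and zero otherwise.

Neither main theorem of [D] is used below.

## 3. The manifold $W$

The diagonal map $K\times P\to B$ pulls $\mathrm{tr}\,\iota_1$ back to $2\iota$. A CHL manifold with a double cover is therefore a heterotic manifold, and we have a map
$$L(2)\wedge P_+\longrightarrow T. \tag{3.1}$$

Let $V=H\oplus H$, and let $\gamma$ be the tautological real line bundle on $W=S(V)/\pm1$. The vertical tangent bundle of $W\to S^4$ is stably $V\otimes\gamma$, and $TS^4$ is stably trivial. So $TW$ is stably $H'\oplus H'$, where $H'=H\otimes_{\mathbb R}\gamma$.

The bundle $H'$ is a quaternionic line bundle, hence spin. Thus $W$ is spin and $\lambda(W)=2\lambda(H')$. This gives a CHL structure with $c=\lambda(H')$. The double cover $S(V)\to W$ then makes $W$ a heterotic manifold.

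**Proposition 3.1.** *If $m[W]=0$ in $\Omega_{11}^{\rm Spin}(P)$, then $64$ divides $m$.*

*Proof.* Take a null-bordism of $m$ copies of $W$. Pass to its double cover and cap off the boundary with $m$ copies of the disc bundle $D(V)$. The result is a closed spin 12-manifold $N$. The deck transformation extends by $-1$ on each $D(V)$ to an involution $t$ of $N$. Its fixed set is $m$ copies of $S^4$, each with normal bundle $V$.

On the double cover the spin structure is pulled back, so $t$ has a lift $\hat t$ to the spin bundle with $\hat t^2=1$. Both $S(V)$ and $D(V)$ are simply connected, so this lift extends uniquely over each cap. The $m$ caps are isomorphic as spin manifolds with lifted involution.

Let $y_1,\dots,y_4$ be the formal roots of $V$, so that $\sum y_i^2=p_1(V)$. We have $\int_{S^4}p_1(V)=\pm4$. The $G$-spin theorem [AS] gives
$$\operatorname{ind}(\hat t)=\pm m\int_{S^4}\hat A(S^4)\prod_{i=1}^4\frac1{2\cosh(y_i/2)}
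=\pm\frac m{16}\int_{S^4}\Big(1-\frac{p_1(V)}8\Big)=\pm\frac m{32}.$$

In dimension 12 the half-spin representations are quaternionic, and $\hat t$ commutes with the quaternionic structure. Its $\pm1$-eigenspaces on the kernel and cokernel of the Dirac operator therefore have even complex dimension. So $m/32$ is an even integer. ∎

**Corollary 3.2.** *The 11-dimensional twisted string bordism group for $\mathrm{Spin}(16)^2\rtimes\mathbb Z/2$ studied in [BDDM, §4] is $\mathbb Z/64$, generated by $W$.*

*Proof.* That structure is defined like the heterotic one, with $(E_8,c)$ replaced by $(\mathrm{Spin}(16),\lambda)$. The bundle $H'\oplus\mathbb R^{12}$ and the double cover give $W$ such a structure. The group has order 64 by [BDDM], so Proposition 3.1 applies. ∎

## 4. The cofibre of $M\mathrm{String}\to ko$

In this section everything is localized at 2.

Let $C$ be the cofibre of the $E_\infty$-ring map $R\to M\mathrm{Spin}\to ko$. By the Hurewicz theorem, $\pi_4C=H_4(B\mathrm{Spin},B\mathrm{String})=\mathbb Z$. By (F2), the only other nonzero groups through degree 15 are
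$$\pi_7C\cong\pi_9C\cong\pi_{10}C\cong\pi_{15}C\cong\mathbb Z/2 .$$
The boundary map $C\to\Sigma R$ sends their generators to $\nu^2$, $\varepsilon$, $\eta\varepsilon=\nu^3$ and $\kappa$.

**Lemma 4.1.** *In the Atiyah–Hirzebruch spectral sequence $H_p(X;\pi_qC)\Rightarrow C_{p+q}(X)$, the following hold for mod 2 cohomology classes $u$.*

* *(a) The differential $d_4\colon E_{p,4}\to E_{p-4,7}$ satisfies $\langle d_4y,u\rangle=\langle y,Sq^4u\rangle$.*
* *(b) The differential $d_3\colon E_{p,7}\to E_{p-3,9}$ satisfies $\langle d_3y,u\rangle=\langle y,Sq^3u\rangle$ whenever $Sq^2Sq^1u=0$.*
* *(c) The differential $d_2\colon E_{p,9}\to E_{p-2,10}$ satisfies $\langle d_2y,u\rangle=\langle y,Sq^2u\rangle$.*

*Proof.* Each differential joins consecutive nonzero rows, so it is the stable homology operation induced by a $k$-invariant.

(a) The first $k$-invariant is $0$ or $Sq^4$. Let $A$ be the Steenrod algebra. Through degree 8, $H^*C$ injects into $H^*ko=A/\!/A(1)$, and its bottom class maps to $Sq^4$. Since $Sq^4Sq^4=Sq^7Sq^1+Sq^6Sq^2$ is zero there, $Sq^4$ kills the bottom class. So the $k$-invariant is $Sq^4$. The differential is dual to the conjugate $Sq^4+Sq^3Sq^1$, and the second term pairs trivially with integral classes.

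(b) This differential is dual to $\alpha Sq^3+\beta Sq^2Sq^1$ for constants $\alpha,\beta$. On the complex $S^0\cup_\eta e^2\cup_2e^3$ it is nonzero, because $\langle\eta,2,\nu^2\rangle=\varepsilon$ in $R$. On that complex $Sq^2Sq^1=0$, so $\alpha=1$.

(c) Multiplication by $\eta$ is an isomorphism $\pi_9C\to\pi_{10}C$. ∎

**Lemma 4.2.** *We have $\widetilde R_{12}(P)=\widetilde R_{13}(P)=0$. The map $\pi_{15}((\tau_{\ge9}C)\wedge P)\to\widetilde R_{14}(P)$ is onto.*

*Proof.* By (F4), $\widetilde C_{n+1}(P)\to\widetilde R_n(P)$ is onto for $n=12,13,14$. The relevant nonzero terms of the reduced spectral sequence are copies of $\mathbb Z/2$ in these positions:

* total degree 13: $(9,4),(6,7),(4,9),(3,10)$;
* total degree 14: $(7,7),(5,9),(4,10)$;
* total degree 15, in rows below 9: $(11,4),(8,7)$.

It suffices to show that none survives. Lemma 4.1 gives five nonzero differentials.

| Differential | Reason |
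|---|---|
| $(9,4)\to(5,7)$ | $Sq^4x^5=x^9$ |
| $(11,4)\to(7,7)$ | $Sq^4x^7=x^{11}$ |
| $(6,7)\to(3,9)$ | $Sq^3x^3=x^6$ and $Sq^2Sq^1x^3=0$ |
| $(4,9)\to(2,10)$ | $Sq^2x^2=x^4$ |
| $(5,9)\to(3,10)$ | $Sq^2x^3=x^5$ |

It remains to show that $d_4\colon(8,7)\to(4,10)$ is nonzero. The source survives to $E^4$ because $E^3_{5,9}=0$. The target survives because $Sq^2x^4=0$.

The space $\mathbb{RP}^7/\mathbb{RP}^3$ is the Thom space of the trivial bundle $4\gamma$ over $\mathbb{RP}^3$, so it retracts onto $S^4$. This gives a map $\mathbb{RP}^8\to S^4\cup_fe^8$ of degree one on the cells of dimensions 4 and 8. Since $Sq^4x^4=x^8$, the stable class of $f$ is an odd multiple of $\nu$. Multiplication by $\nu$ is an isomorphism $\pi_7C\to\pi_{10}C$, so $d_4\ne0$ on $S^4\cup_f e^8$. By naturality, $d_4\neq0$ on $\mathbb{RP}^8$, and then on $P$. ∎

## 5. The CHL groups

Write $L=L(2)$. The map $\mathcal B(K,2\iota)\to B\mathrm{Spin}$ has fibre $K(\mathbb Z/2,3)$. So $L\to M\mathrm{Spin}$ is an equivalence after inverting 2, and (F1) gives the odd-primary part of the CHL column. For the rest of this section we localize at 2.

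### 5.1 A spectral sequence

For $\ell\in\{0,2\}$, define $Y(\ell)$ by the cofibre sequence
$$L(\ell)\longrightarrow ko\wedge K_+\longrightarrow Y(\ell),\tag{5.1}$$
where the first map forgets the trivialization.

Filter by the skeleta of $K$. On each cell the first map is a suspension of $R\to ko$. Hence $ko\wedge K_+\simeq ko\wedge_RL(\ell)$ and $Y(\ell)\simeq C\wedge_RL(\ell)$. We obtain a spectral sequence
$$E^2_{p,q}=H_p(K;\pi_qC)\Longrightarrow\pi_{p+q}Y(\ell).\tag{5.2}$$

Lemma 4.1 applies to (5.2), for the following reason. A differential of length at most 4 is computed in a subquotient of $L(\ell)$ with $R$-cells in at most six consecutive dimensions. The unit $\mathbb S\to R$ is 7-connected, so such a subquotient has the form $R\wedge X$. The Steenrod squares on $X$ are those of the corresponding subquotient of $K$, twisted by the Thom class $U$. Since $\ell$ is even, $w_4=0$, and so $Sq^iU=0$ for $1\le i\le4$.

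The following differentials are therefore onto.

| Differential | Reason |
|---|---|
| $(8,4)\to(4,7)$ | $Sq^4a=a^2$ |
| $(10,4)\to(6,7)$ | $Sq^4b=j$ |
| $(12,4)\to(8,7)$ | $Sq^4a^2=b^2$ |
| $(7,7)\to(4,9)$ | $Sq^3a=g$ and $Sq^1a=0$ |
| $(6,9)\to(4,10)$ | $Sq^2a=b$ |

In the first three lines, $a^2$, $j$ and $b^2$ pair nontrivially with integral classes because $H_7(K)=H_9(K)=H_{11}(K)=0$.

Through total degree 15, only the column $p=0$ and the following terms of row 4 remain:
$$\mathbb Z\text{ at }(4,4),\qquad\mathbb Z/2\text{ at }(6,4),\qquad 2\mathbb Z\text{ at }(8,4),\qquad\mathbb Z/2\text{ at }(10,4).\tag{5.3}$$
Here $H_8(K)$ is identified with $\mathbb Z$ by pairing with $\iota^2$.

In particular, $\pi_{12}Y(\ell)$ is torsion-free, $\pi_{13}Y(\ell)=0$, and $|\pi_{14}Y(\ell)|\le2$. Take $\ell=0$ and insert (F2) and Hill's groups from (F3) into (5.1). Since $\kappa$ maps to zero in $ko$, we find that
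$$ko_{12}(K)\text{ is torsion-free},\qquad ko_{13}(K)=0,\qquad|ko_{14}(K)|\le2.\tag{5.4}$$

### 5.2 Dimensions at most 13

Now let $Y=Y(2)$, and write $\rho_n\colon ko_n(K)\to\pi_nY$ for the map in (5.1). There are exact sequences
$$0\to\operatorname{coker}\rho_{n+1}\to\pi_nL\to\ker\rho_n\to0.\tag{5.5}$$

Let $e\colon\pi_nY\to H_{n-4}(K)$ be the edge map of (5.2). For a closed spin manifold $M$ with a map $c\colon M\to K$,
$$\langle e\rho_n[M,c],u\rangle=\pm\int_M(\lambda-2c)\,c^*u.\tag{5.6}$$
To see this, replace $ko$ by $M\mathrm{Spin}$, which does not change row 4. The Hurewicz map identifies that row with the bottom row of the Serre spectral sequence of the pair $(B\mathrm{Spin}\times K,\mathcal B(K,2\iota))$ over $K$. The relative class $\lambda-2\iota$ generates $H^4(B\mathrm{Spin},B\mathrm{String})$ on each fibre, so the edge map is given by cap product with it.

We evaluate (5.6) on five manifolds. Here $y$ generates $H^4(S^4)$, and $h_1,h_2$ are the hyperplane classes, so that $\lambda(\mathbb{CP}^3\times\mathbb{CP}^3)=2h_1^2+2h_2^2$.

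| $M$ | $c$ | $u$ | $\int_M(\lambda-2c)\,c^*u$ |
|---|---|---|---|
| $S^4$ | $y$ | $1$ | $-2$ |
| $\mathbb{HP}^2$ | $\lambda$ | $\iota$ | $-1$ |
| $X_{10}$ | $\lambda$ | $b$ | $w_4w_6\ne0$ |
| $\mathbb{CP}^3\times\mathbb{CP}^3$ | $h_1h_2$ | $\iota^2$ | $-2$ |
| $X_{10}\times S^4$ | $\lambda+y$ | $ab$ | $w_4w_6\,y\ne0$ |

Thus every term in (5.3) survives and is hit by $e\rho$. No differential can then hit $(0,7)$, $(0,9)$ or $(0,10)$. So $\pi_nY=0$ for $n<4$, and for $n=4,\dots,14$ the groups $\pi_nY$ are
$$\mathbb Z,\ 0,\ 0,\ \mathbb Z/2,\ \mathbb Z,\ \mathbb Z/2,\ (\text{order }4),\ 0,\ \mathbb Z,\ 0,\ \mathbb Z/2 .$$
The maps $\rho_8$, $\rho_{12}$ and $\rho_{14}$ are onto. The image of $\rho_4$ is $2\mathbb Z$, since $\int\lambda$ is even on a spin 4-manifold.

By (5.5) and (F3), the groups $\pi_nL$ for $n=0,\dots,7$ are
$$\mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2,\ \mathbb Z/2,\ \mathbb Z,\ 0,\ \mathbb Z/2,\ 0 .$$

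In particular, $2\nu$ maps to zero under the unit $i\colon\mathbb S\to R\to L$. Therefore
$$i\varepsilon\in i\circ\langle2\nu,\nu,\eta\rangle=\pm\langle i,2\nu,\nu\rangle\circ\eta\subset(\pi_7L)\,\eta=0 .$$
The classes of $\pi_*Y$ coming from $(0,9)$ and $(0,10)$ have boundaries $i\varepsilon=0$ and $i\eta\varepsilon=0$. They thus lie in the image of $\rho$. Together with the entry for $X_{10}$, this shows that $\rho_9$ and $\rho_{10}$ are onto.

Hence $\pi_nL=\ker\rho_n$ for $8\le n\le13$. For $n=8,9,10,11$, the unreduced groups $ko_n(K)$ are $\mathbb Z^3,(\mathbb Z/2)^2,(\mathbb Z/2)^3,0$. This gives
$$\pi_8L=\mathbb Z^2,\qquad\pi_9L=\pi_{10}L=\mathbb Z/2,\qquad\pi_{11}L=0 .$$
By (5.4), $\pi_{13}L=0$ and $\pi_{12}L$ is torsion-free. Its rank is that of $\Omega_{12}^{\rm Spin}$, so $\pi_{12}L=\mathbb Z^3$.

### 5.3 Dimension 14

The next lemma is needed for both structures.

**Lemma 5.1.** *The map $\widetilde R_{14}(P)\to\widetilde L_{14}(P)$ is zero.*

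*Proof.* Let $C'$ be the cofibre of $L\to M\mathrm{Spin}\to ko$. The map $R\to L$ induces $C\to C'$. By (F2) and §5.2, the groups $\pi_qC'$ for $q=9,\dots,14$ are
$$\mathbb Z,\ 0,\ 0,\ 0,\ \mathbb Z^2,\ 0 .$$
The map $\pi_9C=\mathbb Z/2\to\pi_9C'=\mathbb Z$ is zero. So $\tau_{\ge9}C\to C'$ factors through $\tau_{\ge10}C'=\tau_{\ge13}C'$.

Now $\pi_{15}((\tau_{\ge13}C')\wedge P)=0$, because $H_2(P;\mathbb Z^2)=0$ and $\pi_{14}C'=0$. The claim follows from Lemma 4.2 and naturality of the boundary map. ∎

By the Kahn–Priddy theorem [KP], there is a stable map $P\to\mathbb S$ which is onto on 2-local homotopy groups in positive degrees. Lift $\kappa$ along it. Lemma 5.1 then shows that $\kappa$ maps to zero in $\pi_{14}L$.

By (5.4), the surjection $\rho_{14}$ is an isomorphism, so $\pi_{15}Y\to\pi_{14}L$ is onto. By (5.3), $\pi_{15}Y$ is generated by the image of $\pi_{15}C$, whose boundary is $\kappa$. Hence $\pi_{14}L=0$. This proves the CHL column of the Theorem.

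## 6. The heterotic groups

### 6.1 Comparison with spin bordism

This subsection is integral.

**Proposition 6.1.** *For $n\le7$, the groups $\Omega_n^{\rm het}$ are as stated in the Theorem. The torsion subgroup of $\Omega_8^{\rm het}$ has order at most 2.*

*Proof.* The canonical double cover of $\mathcal B(B,\mathrm{tr}\,\iota_1)$ is $\mathcal B(K\times K,\iota_1+\iota_2)\simeq B\mathrm{Spin}\times K$. Thus
$$T\simeq(M\mathrm{Spin}\wedge K_+)_{h\Gamma},$$
where the involution acts on bordism classes by $[M,c]\mapsto[M,\lambda-c]$. The projection to $M\mathrm{Spin}$ is equivariant for the trivial action on the target. Let $F$ be its fibre, so that $\pi_*F=\widetilde\Omega_*^{\rm Spin}(K)$. There is a cofibre sequence
$$F_{h\Gamma}\longrightarrow T\longrightarrow M\mathrm{Spin}\wedge P_+ .\tag{6.1}$$

We determine the action on $\pi_4F$ and $\pi_8F$. The numbers $\int\lambda$ and $\int\lambda^2$ vanish on these groups. The group $\pi_4F$ is detected by $\int c$, so it is the sign module $\mathbb Z_-$.

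On $\pi_8F\cong\mathbb Z^2$ consider the two invariants
$$\Big(\tfrac12\int c(\lambda-c),\ \int\lambda c\Big).$$
The first is an integer by Wu's formula. They take the value $(-1,0)$ on $[S^4\times S^4,y_1+y_2]$ and the value $(0,1)$ on $[\mathbb{HP}^2,\lambda]-[\mathbb{HP}^2,0]$. So they identify $\pi_8F$ with $\mathbb Z^2$. The involution fixes the first and negates the second. Hence $\pi_8F=\mathbb Z\oplus\mathbb Z_-$.

The group $H_p(\Gamma;\mathbb Z_-)$ is $\mathbb Z/2$ for even $p$ and zero for odd $p$. By (F3) and the homotopy orbit spectral sequence, $\pi_nF_{h\Gamma}$ is $\mathbb Z/2$ for $n=4,6$ and is zero for all other $n\le7$. Since $H_5(\Gamma;\mathbb Z_-)=0$, there is also an exact sequence
$$0\to\mathbb Z\oplus\mathbb Z/2\to\pi_8F_{h\Gamma}\to\mathbb Z/2\to0 .$$
So the torsion subgroup of $\pi_8F_{h\Gamma}$ has order at most 4.

Every spin manifold is heterotic, with trivial cover and $(c_1,c_2)=(\lambda,0)$. So is every framed manifold with a double cover. By (F4), $\pi_nT\to\Omega_n^{\rm Spin}(P)$ is therefore onto for $n\le8$. The groups for $n\le7$ now follow from (6.1).

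In dimension 8 we have the exact sequence
$$\Omega_9^{\rm het}\to\Omega_9^{\rm Spin}(P)\to\pi_8F_{h\Gamma}\to\Omega_8^{\rm het}\to\mathbb Z^2 .$$
On a heterotic manifold, $w_4$ is a transfer from the double cover, so $xw_4=0$. But $\mathbb{HP}^2\times\mathbb{RP}^1$ has $\int xw_4^2\ne0$, so the first map is not onto. The finite group $\Omega_9^{\rm Spin}(P)$ therefore has nonzero image in the torsion subgroup of $\pi_8F_{h\Gamma}$. This leaves torsion of order at most 2 in $\Omega_8^{\rm het}$. ∎

### 6.2 Comparison with string bordism

Let $B'=(K\vee K)_{h\Gamma}\subset B$. Then $B'\simeq K\vee P$, and the twist restricts to $\iota$ on $K$ and to $0$ on $P$.

The part of $T$ lying over $K$ is $L(1)=M\mathrm{Spin}$. As in [D], it is split off by the forgetful map, so
$$T\simeq M\mathrm{Spin}\vee Q .$$
Let $D$ be the quotient of $T$ by its part over $B'$. We obtain a cofibre sequence
$$R\wedge P\longrightarrow Q\longrightarrow D.\tag{6.2}$$
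The first map factors through $L\wedge P$, by (3.1).

The pair $(B,B')$ has cells only in dimensions at least 8, and $B\mathrm{String}$ is 7-connected. The Serre spectral sequence and the Thom isomorphism give
$$H^*(D)=U\cdot H^*(B,B')\quad\text{in degrees at most }15.\tag{6.3}$$

**Proposition 6.2.** *The spectrum $D$ is 7-connected, and*
$$\pi_8D=\mathbb Z,\qquad|\pi_9D|\le2,\qquad|\pi_{10}D|\le2,\qquad|\pi_{11}D|\le8,$$
$$\pi_{12}D=\mathbb Z,\qquad\pi_{13}D=0,\qquad\pi_{14}D=\mathbb Z/2 .$$
*There is no odd torsion in this range.*

*Proof.* The connectivity is clear. Write $[u,v]$ for the transfer of $u\otimes v$.

**Step 1: odd primes.** Let $p$ be odd. Through degree 15, $H^*(B,B';\mathbb F_p)$ has basis $\iota\otimes\iota$ and $[\iota,\iota^2]$, together with $[\iota,\mathcal P^1\iota]$ and $[\iota,\beta\mathcal P^1\iota]$ when $p=3$.

For $p=3$, the class $\mathcal P^1U$ is a multiple of $U[\iota,1]$. Hence
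$$\mathcal P^1(U\,\iota\otimes\iota)\equiv U[\iota,\mathcal P^1\iota]\pmod{U[\iota,\iota^2]}.$$
So for every odd $p$, the classes $U\,\iota\otimes\iota$ and $U[\iota,\iota^2]$ define a map
$$D_{(p)}\to\Sigma^8H\mathbb Z_{(p)}\vee\Sigma^{12}H\mathbb Z_{(p)}$$
that is an isomorphism on mod $p$ cohomology through degree 15. It is then an isomorphism on homotopy through degree 14.

**Step 2: mod 2 cohomology.** This extends the low-degree calculation in [D, §2.2]. Let $\wp u\in H^{2|u|}(B;\mathbb F_2)$ be Steenrod's external square of $u$. We use the standard formulas for the quadratic construction [M]:
$$x[u,v]=0,\qquad[u,u]=0,\qquad Sq[u,v]=[Sq\,u,Sq\,v],$$
$$Sq(\wp u)=\sum_i(1+x)^{|u|-i}\wp(Sq^iu)+\sum_{i<i'}[Sq^iu,Sq^{i'}u].$$

Let $N$ be the quotient of $H^*(D;\mathbb F_2)$ by all classes of degree at least 16. We omit $U$ from the notation. By (F6) and (6.3), $N$ has basis
$$x^i\wp a\ (0\le i\le7),\qquad x^i\wp b\ (0\le i\le3),\qquad x^i\wp g\ (0\le i\le1),$$
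$$[a,b],\ [a,g],\ [a,a^2],\ [b,g],\ [a,j],\ [a,ab],\ [b,a^2],\ [a,k],\ [a,ag],\ [g,a^2].$$
Its dimensions in degrees $8,\dots,15$ are $1,1,2,2,3,3,6,6$.

We have $w_4=[a,1]$, $w_6=Sq^2w_4$ and $w_7=Sq^3w_4$. So the total Steenrod square on $N$ is
$$S=(1+[a,1]+[b,1]+[g,1])\,Sq .$$
Expanding, we obtain
$$S(\wp a)=(1+x)^4\wp a+(1+x)^2\wp b+(1+x)\wp g+[a,b]+[a,g]+[b,g].\tag{6.4}$$
In this expansion the Thom class contributes $[a^2,a+b+g]$, which cancels the same term in $Sq(\wp a)$. For $i\ge1$,
$$S(x^i\wp a)=x^i\big((1+x)^{i+4}\wp a+(1+x)^{i+2}\wp b+(1+x)^{i+1}\wp g\big).\tag{6.5}$$
Similarly,
$$\begin{gathered}
S^4[a,b]=[a,j+ab],\qquad S^1[a,j]=[a,k],\qquad S^1[a,ab]=[a,ag],\\
S^1[a,a^2]=0,\qquad S^2[a,a^2]=[b,a^2],\qquad S^3[a,a^2]=[g,a^2].
\end{gathered}\tag{6.6}$$

**Step 3: a presentation.** Put
$$\widehat N=\Sigma^8A/ASq^1\ \oplus\ \big(A\otimes_{A(1)}\Sigma^8\widetilde H^*P\big)\ \oplus\ \Sigma^{12}A/ASq^1\ \oplus\ \Sigma^{14}A,$$
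and let $e_8,e_{12},e_{14}$ generate the three cyclic summands. Define an $A$-linear map $\Phi\colon\widehat N\to N$ by
$$e_8\mapsto\wp a,\qquad1\otimes x^i\mapsto x^i\wp a,\qquad e_{12}\mapsto[a,a^2],\qquad e_{14}\mapsto[a,ab].$$
Formulas (6.4)–(6.6) show that $\Phi$ is well defined and hits every basis element.

The dimensions of $\widehat N$ in degrees $8,\dots,15$ are $1,1,2,2,3,3,6,7$. So $I=\ker\Phi$ vanishes below degree 15 and has dimension one in degree 15. By (6.4) and (6.5),
$$S^7\wp a=x\wp g,\qquad S^6(x\wp a)=x^3\wp b+x\wp g,\qquad S^4(x^3\wp a)=x^7\wp a+x^3\wp b .$$
Thus the nonzero element of $I$ in degree 15 is
$$z=Sq^7e_8+Sq^6\otimes x+Sq^4\otimes x^3+1\otimes x^7 .$$

We need two properties of $z$.

First, $Sq^1z\ne0$. Indeed, project to the second summand and restrict from $P$ to $\mathbb{RP}^1$. The image of $Sq^1z$ is the nonzero class $Sq^7\in A/\!/A(1)$. A minimal resolution of $I$ therefore has no relation below degree 17. Consequently $\mathrm{Ext}_A^{s,t}(I,\mathbb F_2)$ vanishes for $t-s\le15$, except for $\mathrm{Ext}^{0,15}=\mathbb F_2$.

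Second, $z$ is indecomposable in $\widehat N$, because $x^7$ is indecomposable over $A(1)$. So the map $\mathrm{Ext}_A^{0,15}(\widehat N,\mathbb F_2)\to\mathrm{Ext}_A^{0,15}(I,\mathbb F_2)$ is onto.

The long exact sequence now shows that $\Phi$ induces an isomorphism on Ext for $t-s\le14$. Passing from $H^*D$ to $N$ does not change Ext in this range.

**Step 4: the Adams spectral sequence.** By change of rings, the $E_2$-page for $D$ agrees through stem 14 with that for
$$\Sigma^8H\mathbb Z\ \vee\ \Sigma^8ko\wedge P\ \vee\ \Sigma^{12}H\mathbb Z\ \vee\ \Sigma^{14}H\mathbb F_2 .$$
By (F4), it consists of:

* one $h_0$-tower in each of stems 8 and 12;
* one, one and three classes in stems 9, 10 and 11;
* nothing in stem 13;
* one class in stem 14, in filtration zero.

This gives the bounds in degrees 9–11, and $\pi_{13}D=0$. The class in stem 14 cannot be hit and has no possible target, so $\pi_{14}D=\mathbb Z/2$. Nothing hits the tower in stem 12, and all but finitely many of its classes survive, so $\pi_{12}D=\mathbb Z$. Finally, $\pi_8D=\mathbb Z$ by the Hurewicz theorem. ∎

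### 6.3 Completion of the proof

We have $\Omega_n^{\rm het}=\Omega_n^{\rm Spin}\oplus\pi_nQ$. From (6.2) we get the exact sequence
$$\pi_{n+1}D\xrightarrow{\ \partial_{n+1}\ }\widetilde R_n(P)\longrightarrow\pi_nQ\longrightarrow\pi_nD\xrightarrow{\ \partial_n\ }\widetilde R_{n-1}(P).$$
The groups $\widetilde R_n(P)$ are finite 2-groups. We use (F1), (F5) and Proposition 6.2 throughout.

**Dimension 8.** The sequence gives $\pi_8Q\cong\mathbb Z\oplus\operatorname{coker}\partial_9$. The group $\widetilde R_8(P)$ has order 4, so Proposition 6.1 forces $\partial_9\ne0$. Since $|\pi_9D|\le2$, the map $\partial_9$ is injective with cokernel $\mathbb Z/2$. Hence $\Omega_8^{\rm het}=\mathbb Z^3\oplus\mathbb Z/2$.

**Dimension 9.** Let $v$ generate $\pi_9D$. Then $\partial_{10}(\eta v)=\eta\,\partial_9v\ne0$ by (F5). Since $|\pi_{10}D|\le2$, the map $\partial_{10}$ is injective with cokernel $(\mathbb Z/2)^2$. As $\partial_9$ is injective, this cokernel is $\pi_9Q$. Hence $\Omega_9^{\rm het}=(\mathbb Z/2)^4$.

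**Dimension 11.** We have
$$|\Omega_{11}^{\rm het}|=|\pi_{11}Q|\le|\widetilde R_{11}(P)|\cdot|\pi_{11}D|\le64 .$$
By Proposition 3.1, the order of $[W]$ is divisible by 64 even in $\Omega_{11}^{\rm Spin}(P)$. So $\Omega_{11}^{\rm het}=\mathbb Z/64$, generated by $W$, and it injects into $\Omega_{11}^{\rm Spin}(P)$. Equality in the bound forces $\partial_{11}=\partial_{12}=0$.

**Dimension 10.** Since $\partial_{11}=0$ and $\partial_{10}$ is injective, $\pi_{10}Q=\widetilde R_{10}(P)=\mathbb Z/2$. Hence $\Omega_{10}^{\rm het}=(\mathbb Z/2)^4$.

**Dimensions 12, 13 and 14.** By Lemma 4.2, $\widetilde R_{12}(P)=\widetilde R_{13}(P)=0$. The map $\widetilde R_{14}(P)\to\pi_{14}Q$ factors through $\widetilde L_{14}(P)$, so it is zero by Lemma 5.1. We also know that $\partial_{12}=0$. Therefore $\pi_nQ\cong\pi_nD$ for $n=12,13,14$, which gives
$$\Omega_{12}^{\rm het}=\mathbb Z^4,\qquad\Omega_{13}^{\rm het}=0,\qquad\Omega_{14}^{\rm het}=\mathbb Z/2 .$$
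This completes the proof of the Theorem. ∎

**Remark.** A generator of $\Omega_{14}^{\rm het}$ is $X_{10}\times S^4$, with trivial double cover and $(c_1,c_2)=(\lambda+y,-y)$. On it the characteristic number $[a,ab]$ equals $\int w_4w_6\,y\ne0$.

## References

[AB] M. F. Atiyah and R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).

[ABP] D. W. Anderson, E. H. Brown and F. P. Peterson, *The structure of the Spin cobordism ring*, Ann. of Math. 86 (1967).

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968).

[BDDM] I. Basile, A. Debray, M. Delgado and M. Montero, *Global anomalies & bordism of non-supersymmetric strings*, arXiv:2310.06895.

[BN] U. Bunke and N. Naumann, *Secondary invariants for string bordism and tmf*, arXiv:0912.4875.

[BR] R. R. Bruner and J. Rognes, *The Adams Spectral Sequence for Topological Modular Forms*, Amer. Math. Soc., 2021.

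[BS] R. Bott and H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958).

[D] A. Debray, *Bordism for the 2-group symmetries of the heterotic and CHL strings*, arXiv:2304.14764. Statements attributed to [D] refer to the arXiv text.

[DY] A. Debray and M. Yu, *Adams spectral sequences for non-vector-bundle Thom spectra*, arXiv:2305.01678.

[G] V. Giambalvo, *On ⟨8⟩-cobordism*, Illinois J. Math. 15 (1971).

[H] M. A. Hill, *The String bordism of $BE_8$ and $BE_8\times BE_8$ through dimension 14*, arXiv:0807.2095.

[KP] D. S. Kahn and S. B. Priddy, *Applications of the transfer to stable homotopy theory*, Bull. Amer. Math. Soc. 78 (1972).

[M] R. J. Milgram, *Unstable Homotopy from the Stable Point of View*, Lecture Notes in Math. 368, Springer, 1974.

[S] R. E. Stong, *Calculation of $\Omega_{11}^{\rm spin}(K(\mathbb Z,4))$*, in *Workshop on Unified String Theories*, World Scientific, 1986, 430–437.

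[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, 1962.

[TY] Y. Tachikawa and M. Yamashita, *Topological modular forms and the absence of all heterotic global anomalies*, arXiv:2108.13542.

[W] E. Witten, *Topological tools in ten-dimensional physics*, Int. J. Mod. Phys. A 1 (1986).
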